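\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\e}{\varepsilon}
\newcommand{\heading}[1]{\medskip\noindent{\bf #1 }\nopagebreak}

\begin{document}

\title[Semisimplicity via Strebel rays]{Semisimplicity of the boundary of a totally geodesic subvariety via Strebel rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

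\begin{abstract}
Arana-Herrera and Wright proved that the closure of an algebraic totally geodesic submanifold of Teichm\"uller space meets each stratum of the Deligne--Mumford bordification in a product of simple factors, each of which is metrically a diagonal. We give a short proof of this theorem, including the smoothness, connectedness and algebraicity of the intersection. The proof uses classical Teichm\"uller theory and does not depend on the structure theory of $GL(2,\bR)$ orbit closures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context.}
Write $\cT$ for the Teichm\"uller space of a surface $\Sigma$ of genus $g$ with $n$ marked points, $d$ for the Teichm\"uller metric, and $\pi:\cT\to\cM$ for the projection to moduli space. Two distinct points of $\cT$ lie on exactly one Teichm\"uller disc, that is, on one holomorphically and isometrically embedded hyperbolic plane. A complex submanifold $N\subseteq\cT$ is \emph{totally geodesic} if this disc lies in $N$ whenever the two points do. It is \emph{algebraic} if $\pi(N)$ is a closed subvariety of $\cM$. Examples come from Teichm\"uller curves, from loci of branched covers, and from the surfaces found in \cite{MMW,EMMW}. Algebraicity is automatic when $\dim N>1$ \cite{Wri20}.

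The Deligne--Mumford bordification $\overline{\cT}$, or augmented Teichm\"uller space, has a stratum $\cT_S$ for each multi-curve $S$. Its points are the marked nodal surfaces on which exactly the curves of $S$ are pinched. Thus
$$\cT_S=\cT_1\times\cdots\times\cT_s,$$
with one Teichm\"uller space for each component of $\Sigma\setminus S$. We give such products the sup metric, and extend $\pi$ to the map from $\overline{\cT}$ to the Deligne--Mumford compactification $\overline{\cM}$.

\subsection{Results.}
Following \cite{AW}, call a complex submanifold of a product of Teichm\"uller spaces \emph{simple} if each coordinate projection embeds it isometrically onto a totally geodesic submanifold. A point counts as simple. Call a submanifold \emph{semisimple} if, after permuting coordinates, it is a product of simple ones. Our purpose is to give a new proof of \cite[Theorem 1.3]{AW}.

\begin{theorem}[Arana-Herrera--Wright]\label{T:main}
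Suppose that $N\subseteq\cT$ is an algebraic totally geodesic submanifold and that $L=\overline N\cap\cT_S$ is non-empty. Then $L$ is a connected, semisimple complex submanifold of $\cT_S$. It is algebraic: its images in the stratum $\pi(\cT_S)$ of $\overline{\cM}$ and in the product of the moduli spaces of the components are closed subvarieties.
\end{theorem}

The proof rests on one statement about pairs of points. Let $\Delta$ be the unit disc, with $\tanh d(0,\lambda)=|\lambda|$. A \emph{T-disc} is a non-constant holomorphic map $\phi=(\phi_1,\dots,\phi_s)$ from $\Delta$ to a product of Teichm\"uller spaces such that each $\phi_i$ is constant or an isometric embedding. Its \emph{support} is the set of $i$ for which $\phi_i$ is not constant.

\begin{definition}\label{D:enough}
A subset $L$ of a product of Teichm\"uller spaces \emph{has enough T-discs} if for all distinct $X,Y\in L$ there is a T-disc $\phi:\Delta\to L$ with $\phi(0)=X$ and
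$$\phi_i(\tanh d(X,Y))=Y_i\quad\text{for every $i$ in the support of $\phi$.}$$
\end{definition}

\begin{theorem}\label{T:enough}
The set $L$ in Theorem \ref{T:main} has enough T-discs.
\end{theorem}

The product decomposition follows from this by a short metric argument.

\heading{Previous work.}
The proof in \cite{AW} first develops a global theory of equivalent cylinders on $N$, using the Cylinder Deformation Theorem \cite{Wcyl}, results of \cite{Wri20}, and estimates of Minsky and Rafi. It then applies the description of boundaries of orbit closures in \cite{MW,CW} and the structure theorem of Chen and Wright for prime invariant subvarieties \cite{CW}. Benirschke, Dozier and Rached \cite{BDR} independently proved a version without smoothness or connectedness, using a real multi-scale compactification and the same structure theorem. Both proofs depend on the theorems of Eskin--Mirzakhani--Mohammadi and Filip \cite{EMM,Filip}.

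None of these results is used here. Nor do we use the recent classification results \cite{Jia,Contractive}, or the boundary analysis of the cotangent bundle in \cite{HLZZ}. The paper \cite{AW} goes on to prove that $N$ is hierarchically hyperbolic, and we do not revisit that second theorem.

\heading{The idea of the proof.}
We approach two points $X,Y\in L$ along Strebel rays $A_t,B_t$ in $N$, which are obtained by inserting cylinders of the same moduli into two fixed surfaces. There is a map $A_t\to B_t$ of bounded dilatation that is conformal on the inserted cylinders. Consequently the quadratic differential $q_t$ of the Teichm\"uller map cannot lose all its area to them, and it has a non-zero limit $q$ of finite area.

The difficulty is that $q$ may vanish on some components of $X$, and the limit of the Teichm\"uller discs need not be constant there. We therefore replace $q_t$ by $q_t+\e\eta$, where $\eta$ is the Strebel differential of the ray. On the components in question $\eta$ now dominates. In the limit it is a union of half-infinite cylinders, and affine deformations of such a surface do not change its conformal structure. Letting $t\to\infty$ and then $\e\to0$ gives the required T-disc.

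To add differentials we need to know that those generating discs in $N$ at a given point form a vector space. Benirschke and Serv\'an \cite{BS} proved this using \cite{EMM,Filip}. Appendix \ref{A:linear} gives a proof from classical facts about measured foliations. A reader content to quote \cite{BS} can skip it.

\heading{Sources of the arguments.}
Several ideas come from \cite{AW}, although we quote no result from that paper. They are T-discs, the use of Dehn space, the passage from a holomorphic disc to a multi-twist and then to Strebel differentials, and the approach to smoothness by linear projection. Opening nodes with equal moduli and taking limits of Teichm\"uller discs is used in \cite[Section 5.2]{AW} to prove irreducibility. Strebel rays are compared in a similar way in \cite{FM,Amano}. The argument that area does not escape is a form of Strebel's frame mapping argument \cite{Frame}. To our knowledge, the perturbation in Section \ref{SS:freeze}, the splitting argument in Section \ref{SS:split}, and the replacement for \cite{EMM,Filip} in the appendix are new.

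\heading{Conventions.}
Marked points and nodes are treated as punctures. We write $Q(X)$ for the integrable holomorphic quadratic differentials on $X$, with $\|q\|=\int|q|$, and $X^\mu$ for the deformation of $X$ by a Beltrami differential $\mu$. For any holomorphic quadratic differential $q$ we put $\mu_q=\bar q/|q|$, with $\mu_q=0$ on components where $q$ vanishes.

For $X\in\cT$ and non-zero $q\in Q(X)$, the map $\lambda\mapsto X^{\lambda\mu_q}$ is the Teichm\"uller disc generated by $q$. Its image is the projection of the $GL^+(2,\bR)$ orbit of $q$. By Teichm\"uller's theorem, $q\mapsto X^{\tanh(\|q\|)\mu_q}$ is a homeomorphism $Q(X)\to\cT$.

For $X\in N$, let $Q_XN$ consist of $0$ and the differentials in $Q(X)$ whose discs lie in $N$. The union $QN$ of these sets is $GL^+(2,\bR)$-invariant. A totally geodesic $N$ is connected and closed.\footnote{Under the exponential homeomorphism $T_X\cT\to\cT$, it corresponds to a cone in $T_XN$. By invariance of domain this cone is all of $T_XN$.} For standard facts about analytic sets we refer to \cite{Chirka,GR}.

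\section{The boundary is reached by Strebel rays}\label{S:rays}

\subsection{Main statement.}
In this section and the next, $N$ and $L$ are as in Theorem \ref{T:main} and $S\neq\emptyset$.

Fix positive integers $a_\alpha$, $\alpha\in S$. For $A\in\cT$, let $m=m(A)$ be the supremum of the numbers for which $A$ contains disjoint annuli of moduli $ma_\alpha$ homotopic to the curves $\alpha\in S$. By Strebel's theorem \cite[\S20 and Theorem 21.7]{Strebel} there is an $\eta\in Q(A)$, unique up to positive scale, whose horizontal foliation consists of a finite graph and cylinders $C_\alpha$ with core curves $\alpha$ and moduli $ma_\alpha$.

For $t\geq0$, cut each $C_\alpha$ along its middle circle and insert, without twisting, a flat cylinder of modulus $2ta_\alpha$. Call the result $A_t$. Attaching two half-infinite cylinders at each cut instead gives a point $A_\infty\in\cT_S$. The differential $\eta$ extends to all these surfaces, and we keep its name. Let $U_t\subset A_t$ be the complement of the middle circles of the lengthened cylinders. We also regard the $U_t$ as an increasing family of open subsets exhausting $A_\infty$.

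\begin{proposition}\label{P:rays}
The integers $a_\alpha$ can be chosen so that the following hold.
\begin{enumerate}
\item For $A\in N$ and $t<\infty$, we have $A_t\in N$ and $\eta\in Q_{A_t}N$.
\item For $A\in N$, we have $A_t\to A_\infty$ as $t\to\infty$.
\item The endpoints $A_\infty$, $A\in N$, form a dense subset of $L$.
\end{enumerate}
\end{proposition}

\subsection{Surgery in the thin part.}
The topology of $\overline\cT$ has the following description \cite{Abikoff}. A sequence $Z_j\in\cT\cup\cT_S$ converges to $X\in\cT_S$ exactly when the hyperbolic lengths satisfy $\ell_\gamma(Z_j)\to\ell_\gamma(X)$ for every simple closed curve $\gamma$ in $S$ or disjoint from $S$. Pinched curves have length zero.

A \emph{truncation of depth $m$} of $Z\in\cT\cup\cT_S$ is an open subset, isotopic to $\Sigma\setminus S$ under the marking, whose $2|S|$ ends along $S$ have disjoint annular neighborhoods of modulus at least $m$. For example, $U_t$ is a truncation of depth $t+m(A)/2$ of both $A_t$ and $A_\infty$.

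\begin{lemma}\label{L:surgery}
Suppose $Z_j,Z_j'\in\cT\cup\cT_S$ have truncations that are conformally equivalent, compatibly with the markings, and whose depths tend to infinity. If $Z_j\to X\in\cT_S$, then $Z_j'\to X$.
\end{lemma}

\begin{proof}
Let $U\subset Z$ be a truncation of large depth $m$. The middle circles of its end annuli have length at most $\pi/m$ in $Z$. In particular $\ell_\alpha(Z)\leq\pi/m$ for $\alpha\in S$.

Let $\gamma$ be a simple closed geodesic of $Z$ that is disjoint from $S$ and not in $S$. By the collar lemma \cite[Chapter 4]{Buser}, $\gamma$ avoids the standard collars or cusp neighborhoods corresponding to $S$. The middle circles lie in these neighborhoods at distance at least $R$ from their boundaries, where $R=R(m)\to\infty$ as $m\to\infty$. The circles cut $Z$ into subsets of $U$ together with annuli or punctured discs, and $\gamma$ cannot lie in a piece of the latter kinds. So the $R$-neighborhood of $\gamma$ lies in $U$, and the Schwarz lemma gives
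$$\ell_\gamma(Z)\leq\ell_\gamma(U)\leq\coth(R/2)\,\ell_\gamma(Z).$$
Applying this to $Z_j$ and $Z_j'$ shows that $\ell_\gamma(Z_j')/\ell_\gamma(Z_j)\to1$.
\end{proof}

\subsection{A multi-twist.}\label{SS:Dehn}
Let $\Tw(S)$ be the group generated by the Dehn twists $D_\alpha$, $\alpha\in S$. The \emph{Dehn space} of $S$ is
$$\cD=\Big(\bigcup_{S'\subseteq S}\cT_{S'}\Big)\Big/\Tw(S).$$
We use the following properties, for which see \cite{HK}.
\begin{itemize}
\item[(D1)] $\cD$ is a complex manifold containing $\cT_S$ as a closed submanifold. The map from $\cT$ to $\cD^\circ=\cT/\Tw(S)$ is a holomorphic covering. A sequence in $\cT$ converges to a point of $\cT_S$ if and only if its image in $\cD$ does.
\item[(D2)] Near each point of $\cT_S$ there are coordinates, including functions $t_\alpha$ for $\alpha\in S$, in which $\cT_S=\{\text{all }t_\alpha=0\}$ and $\cD^\circ=\{\text{all }t_\alpha\neq0\}$. The monodromy around $t_\alpha=0$ is $D_\alpha$.
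\item[(D3)] The natural map $p:\cD\to\overline\cM$ is holomorphic and invariant under $G=\mathrm{Stab}(S)/\Tw(S)$. The fibers of $p|_{\cT_S}$ are the $G$-orbits. Near a point of $\cT_S$, the map $p$ is the quotient by the finite stabilizer of that point, onto an open subset of $\overline\cM$.
\end{itemize}

Let $V$ be the closure of $\pi(N)$ in $\overline\cM$, a projective variety. The analytic set $\pi^{-1}(\pi(N))$ is the union of the countably many mapping class group translates of $N$. By Baire's theorem these translates are its irreducible components, so they form a locally finite family. It follows that the image of $N$ in $\cD^\circ$ is an irreducible component of $p^{-1}(V)\cap\cD^\circ$. Its closure $W\subseteq\cD$ is therefore an irreducible component of $p^{-1}(V)$. By (D1),
\begin{equation}\label{E:analytic}
L=W\cap\cT_S,
\end{equation}
so $L$ is a closed analytic subset of $\cT_S$.

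\begin{lemma}\label{L:twist}
There are positive integers $a_\alpha$ such that $\tau=\prod_{\alpha\in S}D_\alpha^{a_\alpha}$ preserves $N$.
\end{lemma}

\begin{proof}
By curve selection there is a holomorphic map $f:\Delta\to W$, with image in a chart as in (D2), such that $f(0)\in L$ and $f(\Delta\setminus\{0\})\subset\cD^\circ$. Let $a_\alpha\geq1$ be the order of vanishing of $t_\alpha\circ f$ at $0$, and define $\tau$ accordingly. Any lift $\tilde f:\bH\to\cT$ of $z\mapsto f(e^{2\pi iz})$ satisfies $\tilde f(z+1)=\tau\tilde f(z)$.

The image of $\tilde f$ lies in the union of the $\Tw(S)$-translates of $N$. By Baire's theorem and the identity theorem it lies in one of them, and we choose the lift so that this one is $N$. Being $\tau$-invariant, the image then lies in $\tau^jN$ for every $j\in\mathbb Z$. By local finiteness, a positive power of $\tau$ preserves $N$. Replace $\tau$ by this power.
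\end{proof}

\subsection{Conclusion.}

\begin{proof}[Proof of Proposition \ref{P:rays}]
Take the $a_\alpha$ from Lemma \ref{L:twist}, and let $A\in N$. The shear
$\left(\begin{smallmatrix}1&1/m\\0&1\end{smallmatrix}\right)$
fixes the horizontal graph of $\eta$ and twists each $C_\alpha$ exactly $a_\alpha$ times. So the disc generated by $\eta$ contains the two distinct points $A$ and $\tau^{\pm1}A$ of $N$, and hence $\eta\in Q_AN$. Since $(A_t,\eta)$ is the vertical stretch of $(A,\eta)$ by the factor $1+2t/m$, we get (1).

For (2), apply Lemma \ref{L:surgery} to the common truncation $U_t$ of $A_\infty$ and $A_t$. In particular $A_\infty\in L$.

For (3), suppose $A^j\in N$ converges to $X\in L$. The collars of the curves of $S$ have moduli tending to infinity, so $m(A^j)\to\infty$. The surfaces $A^j$ and $A^j_\infty$ share a truncation of depth $m(A^j)/2$, so $A^j_\infty\to X$ by Lemma \ref{L:surgery}.
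\end{proof}

\section{The boundary has enough T-discs}\label{S:discs}

\subsection{Goal and tools.}
We now prove Theorem \ref{T:enough}. We use the linearity of $Q_XN$ (Proposition \ref{P:linear}) and three standard facts.
\begin{itemize}
\item[(T1)] \emph{Teichm\"uller's inequality} \cite[Chapter 6]{Gardiner}. Suppose $B=A^{k\mu_q}$ with $\|q\|=1$ and $0<k<1$. If $h:A\to B$ is quasiconformal and compatible with the markings, and $K_h(\cdot)$ is its pointwise dilatation, then
$$\frac{1+k}{1-k}\leq\int_AK_h\,|q|.$$
\item[(T2)] \emph{Continuity} \cite{AB}. If $\sup_j\|\mu_j\|_\infty<1$ and $\mu_j\to\mu$ almost everywhere, then $X^{\mu_j}\to X^\mu$.
\item[(T3)] \emph{Compactness.} A sequence of T-discs $\phi^j$ with $\phi^j(0)$ bounded has a subsequence of constant support that converges locally uniformly to a T-disc with that support. This is the Arzel\`a--Ascoli theorem, since closed balls in Teichm\"uller space are compact.
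\end{itemize}

Fix the $a_\alpha$ as in Proposition \ref{P:rays}, and fix $A,B\in N$ whose endpoints
$$X=A_\infty\quad\text{and}\quad Y=B_\infty$$
are distinct. The symbols $\eta$ and $U_t$ refer to the ray from $A$.

We view a Beltrami differential $\mu_t$ on $A_t$ also as one on $X$, by restricting it to $U_t$ and extending by zero. Then $U_t^{\mu_t}$ is a truncation of both $A_t^{\mu_t}$ and $X^{\mu_t}$. If $t\to\infty$ along a sequence and $\sup_t\|\mu_t\|_\infty<1$, its depth tends to infinity, because moduli are distorted by a bounded factor. So for $Z\in\cT_S$, Lemma \ref{L:surgery} gives
\begin{equation}\label{E:transfer}
A_t^{\mu_t}\to Z\quad\Longleftrightarrow\quad X^{\mu_t}\to Z.
\end{equation}

\subsection{A limiting differential.}
For large $t$ we have $A_t\neq B_t$. Write $B_t=A_t^{k_t\mu_{q_t}}$ with $0<k_t<1$ and $\|q_t\|=1$. Since $N$ is totally geodesic, $q_t\in Q_{A_t}N$.

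\begin{lemma}\label{L:limit}
Along some sequence $t\to\infty$, the differentials $q_t|_{U_t}$ converge locally uniformly on $X$ to a non-zero $q\in Q(X)$. If $k=\tanh d(X,Y)$, then $Y_i=X_i^{k\mu_q}$ for every component $X_i$ on which $q$ is non-zero.
\end{lemma}

\begin{proof}
Choose a diffeomorphism $h:A\to B$, smooth at the marked points and compatible with the markings, that carries the middle circle of each cylinder of $A$ to the corresponding circle of $B$ at constant speed. Let $K$ be its maximal dilatation. The cylinders inserted into $A$ and $B$ have equal moduli, so $h$ extends over them by similarities. This gives maps $h_t:A_t\to B_t$, compatible with the markings, that are $K$-quasiconformal on $U_0$ and conformal on the inserted cylinders. By (T1),
\begin{equation}\label{E:mass}
\frac{1+k_t}{1-k_t}\leq 1+(K-1)\int_{U_0}|q_t|\leq K.
\end{equation}

The $q_t|_{U_t}$ have $L^1$ norm at most $1$, so they form a normal family. Pass to a sequence along which $q_t\to q$ locally uniformly and $k_t\to k<1$. Fatou's lemma shows that $q$ is integrable. Moreover $\int_{U_0}|q_t|\to\int_{U_0}|q|$. Indeed, $U_0$ is relatively compact in $X$ once the $n$ marked points are filled in, and at those points the $q_t$ have at most simple poles, so the maximum principle applies.

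Since $B_t\to Y$, \eqref{E:transfer} gives $X^{k_t\mu_{q_t}}\to Y$. Hence
$$0<\tanh d(X,Y)\leq k,$$
and passing to the limit in \eqref{E:mass} shows that $q\neq0$.

On a component $X_i$ where $q$ is non-zero, $k_t\mu_{q_t}\to k\mu_q$ almost everywhere. So $Y_i=X_i^{k\mu_q}$ by (T2). Teichm\"uller's theorem now gives $k=\tanh d(X_i,Y_i)\leq\tanh d(X,Y)$, so $k=\tanh d(X,Y)$.
\end{proof}

\subsection{Freezing the other components.}\label{SS:freeze}

\begin{lemma}\label{L:trivial}
For every $\lambda\in\Delta$ we have $X^{\lambda\mu_\eta}=X$.
\end{lemma}

\begin{proof}
The flat surface $(X,\eta)$ consists of half-infinite cylinders $\{x+iy:y\geq0\}/c\mathbb Z$ glued along their boundaries. For $\zeta\in\bH$, the map $x+iy\mapsto x+\zeta y$ is a homeomorphism of each cylinder that fixes its boundary pointwise. Together these maps give a quasiconformal self-map of $X$, which is isotopic to the identity by moving $\zeta$ to $i$. Its Beltrami differential is $\frac{1+i\zeta}{1-i\zeta}\mu_\eta$, and the coefficient takes every value in $\Delta$.
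\end{proof}

\begin{lemma}\label{L:freeze}
For $q$ as in Lemma \ref{L:limit} and every $\lambda\in\Delta$, we have $X^{\lambda\mu_q}\in L$.
\end{lemma}

\begin{proof}
Fix $\e>0$. Both $q_t$ and $\eta$ lie in $Q_{A_t}N$, so $q_t+\e\eta$ does too, by Proposition \ref{P:linear}. Thus
$$A_t^{\lambda\mu_{q_t+\e\eta}}\in N.$$
The limit $q+\e\eta$ is non-zero on every component of $X$, because $q$ has finite area and $\eta$ has infinite area on each component. So $\mu_{q_t+\e\eta}\to\mu_{q+\e\eta}$ almost everywhere on all of $X$. By (T2) and \eqref{E:transfer},
$$X^{\lambda\mu_{q+\e\eta}}\in L.$$

Now let $\e\to0$. On a component where $q$ is non-zero, $\mu_{q+\e\eta}\to\mu_q$ almost everywhere. On any other component $\mu_{q+\e\eta}=\mu_\eta$, so that component does not move, by Lemma \ref{L:trivial}. Hence $X^{\lambda\mu_{q+\e\eta}}\to X^{\lambda\mu_q}$ by (T2), and this point lies in the closed set $L$.
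\end{proof}

\subsection{Conclusion.}

\begin{proof}[Proof of Theorem \ref{T:enough}]
If $S=\emptyset$, then $L=N$ and there is nothing to prove. Otherwise, Lemmas \ref{L:limit} and \ref{L:freeze} show that $\phi(\lambda)=X^{\lambda\mu_q}$ satisfies Definition \ref{D:enough} when $X$ and $Y$ are distinct endpoints of rays. Endpoints are dense in $L$ by Proposition \ref{P:rays}, and the condition in Definition \ref{D:enough} passes to limits by (T3).
\end{proof}

\begin{remark}
Limits of the unperturbed discs show only that two points of $L$ lie on a holomorphic isometric disc in $L$. The graph of a forgetful map $\cT_{g,n+1}\to\cT_{g,n}$ has that property, and for $g\geq2$ it is not semisimple. Lemma \ref{L:freeze} is what excludes such graphs.
\end{remark}

\section{The boundary is a product of simple factors}

\subsection{Main statements.}
Call a non-empty subset $M$ of a product of Teichm\"uller spaces \emph{diagonal} if any two distinct points of $M$ lie on a T-disc in $M$ whose support is the set of all coordinates. In particular, points are diagonal.

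\begin{proposition}\label{P:split}
A non-empty set $L$ with enough T-discs is, after permuting coordinates, a product of diagonal sets.
\end{proposition}

\begin{proposition}\label{P:smooth}
A diagonal closed analytic set $M$ is a connected, simple complex submanifold.
\end{proposition}

\subsection{Splitting.}\label{SS:split}

\begin{proof}[Proof of Proposition \ref{P:split}]
We may assume that $L$ is not a point. Let $I$ be minimal under inclusion among the supports of T-discs in $L$, and let $J$ be its complement. Write points as $X=(X_I,X_J)$, and let $L_I,L_J$ be the projections of $L$. If $J$ is empty, distances in the $J$ coordinates are zero. We claim:
\begin{itemize}
\item[$(*)$] If $X,Y\in L$ and $d(X_I,Y_I)>d(X_J,Y_J)$, then $L$ contains a T-disc with support $I$ through $X$ and $(Y_I,X_J)$.
\end{itemize}
Indeed, take the T-disc given by Definition \ref{D:enough}. Each $i$ in its support has $d(X_i,Y_i)=d(X,Y)$, so the support is contained in $I$. By minimality it equals $I$, which proves the claim.

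Fix a T-disc in $L$ with support $I$. As $Z$ goes to infinity in this disc, $Z_I$ goes to infinity and $Z_J$ stays fixed. Given any $X,Y\in L$, we can therefore choose $Z$ so that
$$d(X_I,Z_I)>d(X_J,Z_J)\quad\text{and}\quad d(Z_I,Y_I)>d(X_J,Y_J).$$
Applying $(*)$ to $X$ and $Z$ gives $(Z_I,X_J)\in L$. Applying it to $(Z_I,X_J)$ and $Y$ gives $(Y_I,X_J)\in L$. Hence $L=L_I\times L_J$.

The case $X_J=Y_J$ of $(*)$ shows that $L_I$ is diagonal. The case $X_I=Y_I$ of Definition \ref{D:enough} shows that $L_J$ has enough T-discs. Induction on the number of coordinates finishes the proof.
\end{proof}

\subsection{Smoothness.}

\begin{proof}[Proof of Proposition \ref{P:smooth}]
Clearly $M$ is connected, and we may assume that it is not a point. In this proof, a disc means a T-disc in $M$ with full support. Fix $X\in M$ and work in a holomorphic chart centered at $X$. Let $C$ be the set of complex multiples of the vectors $\phi'(0)$, where $\phi$ ranges over the discs with $\phi(0)=X$.

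First, $C$ contains all limits of secants. That is, if $Y^j,Z^j\in M$ tend to $X$ and $c_j(Z^j-Y^j)\to v$ with $c_j>0$, then $v\in C$. To see this we may assume $Y^j\neq Z^j$. Choose discs with $\phi^j(0)=Y^j$ and $\phi^j(k_j)=Z^j$, so that $k_j\to0$. By (T3) a subsequence converges to a disc $\phi$ with $\phi(0)=X$. Along it $(Z^j-Y^j)/k_j\to\phi'(0)\neq0$, so $v$ is a multiple of $\phi'(0)$.

Taking $Z^j=\phi(a/j)$, $Y^j=\psi(-b/j)$ and $c_j=j$ gives $a\phi'(0)+b\psi'(0)\in C$. So $C$ is a complex linear subspace. Let $P$ be a linear projection onto $C$. Then $P$ is injective on $M$ near $X$, since otherwise unit secants would accumulate at a non-zero vector of $C\cap\ker P$.

By the finite mapping theorem, $P$ maps a neighborhood of $X$ in $M$ homeomorphically onto an analytic subset $M'$ of a neighborhood of $0$ in $C$. Suppose a non-zero holomorphic germ at $0\in C$ vanished on $M'$. Its lowest order homogeneous term would vanish at every $\phi'(0)$, and hence on all of $C$, which is absurd. So $M'$ is a neighborhood of $0$. Near $X$, then, $M$ is the graph of a continuous map from an open subset of $C$ to $\ker P$. A continuous map between manifolds with analytic graph is holomorphic. Thus $M$ is a complex submanifold, and $T_XM=C$.

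Finally, consider a coordinate projection of $M$. It restricts to an isometric embedding on every disc. So it preserves distances, and it is an immersion because $T_XM=C$. Since $M$ is complete, the image is a closed complex submanifold. The image contains the Teichm\"uller disc through any two of its points, so $M$ is simple.
\end{proof}

\section{The boundary is algebraic}

\subsection{Algebraicity.}
We keep the notation of Section \ref{SS:Dehn}, and put $\cM_S=\pi(\cT_S)$.

\begin{lemma}\label{L:algebraic}
The set $\pi(L)$ is a closed subvariety of $\cM_S$.
\end{lemma}

\begin{proof}
Let $\nu:\widehat V\to V$ be the normalization, a finite morphism of projective varieties. Let $E$ be the normalization of the analytic set $p^{-1}(V)$, and let $E_S\subseteq E$ be the part lying over $\cT_S$. Normalization is local and commutes with quotients by finite groups. So (D3) identifies $\nu^{-1}(\cM_S)$ with $E_S/G$ as a topological space.

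The space $E$ is the disjoint union of the normalizations of the irreducible components of $p^{-1}(V)$. The part of $E_S$ coming from the $G$-translates of $W$ is therefore open, closed and $G$-invariant. Its image is a union of connected components of the variety $\nu^{-1}(\cM_S)$, and so is Zariski closed there. By \eqref{E:analytic}, the finite morphism $\nu^{-1}(\cM_S)\to\cM_S$ maps this union onto $\pi(L)$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}.}

\begin{proof}
The case $S=\emptyset$ is the hypothesis, so assume $S\neq\emptyset$. By Theorem \ref{T:enough} and Proposition \ref{P:split}, $L$ is a product of diagonal sets. Each factor is a slice of the closed analytic set $L$, and so is closed and analytic. By Proposition \ref{P:smooth}, each factor is a connected simple submanifold. Hence $L$ is a connected semisimple submanifold.

Lemma \ref{L:algebraic} shows that $\pi(L)$ is a variety. Its preimage under the finite morphism from the product of moduli spaces to $\cM_S$ is a variety $V'$. The preimage of $V'$ in $\cT_S$ is the union of the countably many $G$-translates of the connected manifold $L$, so $L$ is one of its irreducible components. The image of $L$ in the product is therefore an irreducible component of $V'$.
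\end{proof}

\appendix

\section{Linearity via measured foliations}\label{A:linear}

Here $N\subseteq\cT$ is any totally geodesic submanifold, of dimension $r\geq1$. The following is part of \cite[Proposition 3.1]{BS}.

\begin{proposition}[Benirschke--Serv\'an]\label{P:linear}
For every $X\in N$, the set $Q_XN$ is a complex linear subspace of $Q(X)$.
\end{proposition}

Lemma \ref{L:restrict} and the final step of the proof follow \cite{BS}. Lemmas \ref{L:foliations} and \ref{L:periods} take the place of \cite{EMM,Filip}. The minimization in Lemma \ref{L:foliations} is modeled on \cite{GM}.

\heading{Background.}
Let $\MF$ be the space of measured foliations, including $0$, and let $i(\cdot,\cdot)$ be the intersection number. We use the following.
\begin{itemize}
\item[(F1)] Each $F\in\MF$ is the vertical foliation of a unique $q_F(X)\in Q(X)$, and $F\mapsto q_F(X)$ is a homeomorphism \cite{HM,Gar84}. The extremal length $\Ext_F(X)=\|q_F(X)\|$ decays like $e^{-2t}$ along the Teichm\"uller ray generated by $q_F(X)$.
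\item[(F2)] The function $\Ext_F$ is differentiable, with derivative $\mu\mapsto-2\,\mathrm{Re}\int\mu\,q_F(X)$ at $X$ \cite{Gar84}.
\item[(F3)] We have $i(F,F')^2\leq\Ext_F(X)\,\Ext_{F'}(X)$ \cite{GM}.
\item[(F4)] A non-zero differential over $\cT$ is determined by its vertical and horizontal foliations $F,F'$, and $\Ext_F+\Ext_{F'}$ is a proper function on $\cT$ \cite{GM}. (Properness follows from (F3) and Kerckhoff's distance formula \cite{Ker}, since $i(F,\cdot)+i(F',\cdot)$ is positive on $\MF\setminus\{0\}$.)
\item[(F5)] For $q\neq0$ and almost every $\theta$, the vertical foliation $F$ of $e^{i\theta}q$ is uniquely ergodic and has no saddle connections \cite{KMS}. For such $F$, the equation $i(F,F')=0$ forces $F'$ to be a multiple of $F$ \cite{Masur}.
\end{itemize}

\heading{Restriction to $N$.}
View $Q(X)$ as the cotangent space of $\cT$, and let $\iota:Q(X)\to T_X^*N$ be the restriction map. The set $Q_XN$ is closed and invariant under complex scalars. By Teichm\"uller's theorem it is homeomorphic to $N$.

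\begin{lemma}\label{L:restrict}
The map $\iota:Q_XN\to T_X^*N$ is a homeomorphism.
\end{lemma}

\begin{proof}
Suppose $q,q'\in Q_XN$ have the same image and $q\neq0$. Since $\mu_q$ is tangent to $N$,
$$\|q\|=\int\mu_q\,q=\int\mu_q\,q'\leq\|q'\|.$$
By symmetry equality holds. So the meromorphic function $q'/q$ is non-negative, hence constant, hence equal to $1$. Thus $\iota$ is injective on $Q_XN$. By invariance of domain it is open there. Its image is a cone containing a neighborhood of $0$, so it is surjective.
\end{proof}

\heading{Product structure.}
Let $\Lambda_X=\{F\in\MF:q_F(X)\in Q_XN\}$. This closed cone contains both the vertical and the horizontal foliation of every element of $Q_XN$.

\begin{lemma}\label{L:foliations}
The set $\Lambda=\Lambda_X$ does not depend on $X\in N$. A non-zero differential over $\cT$ lies in $QN$ if and only if its vertical and horizontal foliations both lie in $\Lambda$.
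\end{lemma}

\begin{proof}
Let $X,X'\in N$, and let $F\in\Lambda_X$ be as in (F5). Let $X_t\in N$ be the ray generated by $q_F(X)$. Let $F_t\in\Lambda_{X'}$ be the vertical foliation of the unit area differential generating the geodesic from $X'$ to $X_t$. By (F1), $\Ext_{F_t}(X_t)\leq1$ and $\Ext_F(X_t)\to0$. So $i(F,F_t)\to0$ by (F3).

The $F_t$ accumulate at a non-zero element of $\Lambda_{X'}$, which must be a multiple of $F$ by (F5). Hence $F\in\Lambda_{X'}$. Such $F$ are dense in $\Lambda_X$, so $\Lambda_X\subseteq\Lambda_{X'}$. Symmetry gives equality.

Now suppose $q$ has vertical and horizontal foliations $F,F'\in\Lambda$. By (F4), the restriction of $\Ext_F+\Ext_{F'}$ to $N$ attains its minimum at some $X$. By (F2), $\iota(q_F(X))=\iota(-q_{F'}(X))$. Both differentials lie in $Q_XN$, so $q_F(X)=-q_{F'}(X)$ by Lemma \ref{L:restrict}. This differential has the same two foliations as $q$, so it equals $q$ by (F4). Thus $q\in QN$. The converse is immediate.
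\end{proof}

\begin{lemma}\label{L:periods}
The set $QN$ meets each stratum of quadratic differentials over $\cT$ in a complex submanifold.
\end{lemma}

\begin{proof}
Let $q_0\in QN$ be non-zero. Period coordinates \cite{Veech} identify a neighborhood of $q_0=x_0+iy_0$ in its stratum biholomorphically with $\Omega_1+i\Omega_2$, where $\Omega_1,\Omega_2$ are open balls in a real vector space. Take the balls so small that a triangulation of $q_0$ by saddle connections persists. Then the vertical foliation of $x+iy$ depends only on $x$, and the horizontal foliation only on $y$. By Lemma \ref{L:foliations}, $QN$ meets the chart in a set of the form $\Lambda_1+i\Lambda_2$.

Since $QN$ is invariant under horizontal and vertical shears, for $x\in\Lambda_1$, $y\in\Lambda_2$ and $u\in\bR$ we have
$$x+uy\in\Lambda_1\ \text{ if }x+uy\in\Omega_1,\qquad y+ux\in\Lambda_2\ \text{ if }y+ux\in\Omega_2.$$
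Let $H_j$ be the linear span of $\Lambda_j$. Apply the first rule successively with the members of a basis of $H_2$ chosen from $\Lambda_2$. This shows that $\Lambda_1$ contains a neighborhood of $x_0$ in $x_0+H_2$, and so $H_2\subseteq H_1$. Likewise $\Lambda_2$ contains a neighborhood of $y_0$ in $y_0+H_1$, and $H_1\subseteq H_2$. Hence near $q_0$ the set $QN$ coincides with the complex subspace $H_1+iH_1$.
\end{proof}

\heading{Conclusion.}

\begin{proof}[Proof of Proposition \ref{P:linear}]
By Lemma \ref{L:periods}, $Q_XN$ meets each stratum in a locally analytic set. It is therefore a countable union of connected complex submanifolds $M_j$ of $Q(X)$, not necessarily closed. Since $\iota$ is holomorphic and injective on $M_j$, we have $\dim M_j\leq r$. When equality holds, $\iota$ maps $M_j$ biholomorphically onto an open subset of $T^*_XN$.

So the continuous inverse $\sigma:T_X^*N\to Q_XN\subseteq Q(X)$ given by Lemma \ref{L:restrict} is holomorphic outside a closed set that is covered by countably many images of manifolds of complex dimension less than $r$. This set has zero $(2r-1)$-dimensional Hausdorff measure. Closed sets with that property are removable for locally bounded holomorphic functions \cite{Shiffman}, so $\sigma$ is holomorphic everywhere. It is also homogeneous of degree one, so it is linear. Its image is $Q_XN$.
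\end{proof}

\end{document}
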